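\documentclass[11pt,leqno]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{oss}[teo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmd}{\,\mathrm{d}}
\newcommand{\Ag}{\mathcal{A}_{\gamma}}
\newcommand{\dist}{\operatorname{dist}}

\title{A Short Proof of Convergence for an Inverse Problem in Photolithography}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Rondi and Santosa on the phase-field approximation of optimal masks in photolithography. The perimeter of the exposed pattern and the total variation of its smoothed version are expressed by the same volume integral. This removes the need to compare boundaries of different patterns. It also shows that the pattern depends on the mask in a Lipschitz way, with respect to the distance of strict convergence in $BV$.
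\end{abstract}

\section{Introduction}

In photolithography a circuit is printed by shining light through a mask onto a photosensitive layer. The printed pattern is the region where the light intensity exceeds a threshold. Because of diffraction it differs from the mask, and one has to design a mask whose pattern is close to a given target.

The treatment of this question as an optimal design problem goes back to Cobb \cite{Cobb}; see \cite{PM,Tuzel} for computational methods. Rondi and Santosa \cite{RS} measured the error in area and in perimeter, penalized the perimeter of the mask, and approximated the resulting problem by means of phase fields and a smooth threshold. Their main result, \cite[Theorem~5.5]{RS}, is the convergence of the approximate minima and minimizers. It rests on a regularity and continuity theorem for the exposed pattern, \cite[Theorem~4.2]{RS}. Our purpose is to give a simpler proof of both.

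The difficulty is to control the perimeter of the pattern when the mask varies and the threshold is smoothed. In \cite{RS} the boundaries of the patterns are located in strips around the boundary of the mask and shown to be close in the Hausdorff distance. A comparison of four distances between domains, including a H\"older estimate for the lengths of nearby $C^{1,\alpha}$ curves, then gives closeness of the perimeters. The smooth threshold requires a further argument of this kind for the neighbouring level sets. Rondi, Santosa and Wang \cite{RSW} later treated more general optics by adding a penalty on critical points to the functional. Their proof of continuity relies on the same comparison of distances.

We use instead one integration by parts. If the intensity $I$ has no critical points at levels near the threshold, and $f$ is either the sharp or the smooth threshold function, then
\begin{equation}\label{idea}
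|Df(I)|(\R^2)=-\int f(I)\operatorname{div}N(\nabla I),
\end{equation}
where $N(z)$ is $z/|z|$ smoothed near the origin. The right-hand side contains no derivative of $f$, so $L^1$ convergence of the patterns gives convergence of their total variations. The same formula bounds the area of the set where $I$ is close to the threshold, and this gives the $L^1$ convergence. To exclude critical points we compare, as in \cite{RS}, with a Gaussian convolution. However, we first replace the mask by an entire Lipschitz subgraph, which leaves only a one-dimensional integral to estimate.

Formulas like \eqref{idea} are classical. Caselles, Lunardi, Miranda and Novaga \cite{CLMN}, for instance, use a Gaussian version to prove that the perimeter of a sublevel set is continuous in the level. Our contribution is to organize the analysis of the lithography problem around this formula. We take for granted only standard real analysis, including compactness, lower semicontinuity and the coarea formula in $BV$, for which we refer to \cite{AFP}. No result of \cite{RS} or \cite{RSW} is used.

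Section~\ref{model} sets out the problem and the hypotheses, and Section~\ref{prel} contains three preliminary lemmas. The core of the argument is in Section~\ref{direct}, where we prove the regularity and stability of the pattern, Theorem~\ref{stab}. The convergence result, Theorem~\ref{final}, is deduced in Section~\ref{inverse}.

\section{Formulation of the inverse problem}\label{model}

We recall the setting of \cite{RS}: first the kernel, then the optical model, and finally the functionals.

\subsection{Band-limited approximation of the Gaussian}

We write $B_r(x)$ for an open disc in $\R^2$, $B_r=B_r(0)$, and $|E|$ for Lebesgue measure. We set $f_s(x)=s^{-2}f(x/s)$, $\hat f(\xi)=\int f(x)\rme^{-\mathrm{i}\xi\cdot x}\rmd x$ and $\|f\|_{W^{1,1}}=\int(|f|+|\nabla f|)$. The Gaussian $G(x)=(2\pi)^{-1}\rme^{-|x|^2/2}$ satisfies
\begin{equation}\label{gauss}
\int_{|z|\geq d}G=\rme^{-d^2/2},\qquad G+|\nabla G|\leq 1,\qquad \|G\|_{W^{1,1}}=1+\sqrt{\pi/2}<5/2.
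\end{equation}
The following is \cite[Lemma~2.2]{RS}. It only serves to show that the kernels of the model exist.

\begin{lem}\label{kernel}
For any $\kappa>0$ there are $s_0\in(0,1]$ and a real radial Schwartz function $T$ such that $\hat T\in C_0^\infty(\R^2)$, $\hat T\equiv1$ on $B_{s_0}$ and $\|T-G\|_{W^{1,1}}\leq\kappa$.
\end{lem}

\begin{proof}
Take a real radial $\hat\psi\in C_0^\infty(\R^2)$ equal to $1$ on $B_1$. For $0<t\leq1$ let $T=G*\psi_t+(\psi-G_t*\psi)_{1/t}$. Then $\hat T(\xi)=\hat G(\xi)\hat\psi(t\xi)+(1-\hat G(\xi))\hat\psi(\xi/t)$ has compact support and equals $1$ on $B_t$. Since $\int\psi=\int G=1$,
\[
\|T-G\|_{W^{1,1}}\leq\|G*\psi_t-G\|_{W^{1,1}}+\|\psi-G_t*\psi\|_{W^{1,1}}\to0\quad\text{as }t\to0^+.\qedhere
\]
\end{proof}

\subsection{The optical model}

Let $k$ be the wavenumber, $\mathrm{NA}$ the numerical aperture and $\sigma$ the coherency coefficient. With $T$ and $s_0$ as in Lemma~\ref{kernel}, put $s=(k\mathrm{NA})^{-1}$ and $\rho=ss_0$. The point spread function and the mutual intensity function are
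\[
K=T_\rho,\qquad J(x)=2\frac{J_1(\sigma|x|/s)}{\sigma|x|/s}=\frac1{|B_{\sigma/s}|}\int_{B_{\sigma/s}}\cos(\xi\cdot x)\rmd\xi,
\]
where $J_1$ is the Bessel function. Fix $R>0$ and let $A$ be the set of $u\in L^1(\R^2)$ such that $0\leq u\leq\chi_{B_R}$ almost everywhere. The intensity produced by $u\in A$ is
\begin{equation}\label{hopkins}
I(u)(x)=\iint u(\xi)K(x-\xi)J(\xi-\zeta)K(x-\zeta)u(\zeta)\rmd\xi\rmd\zeta,
\end{equation}
and the exposed pattern at threshold $h$ is $\Omega(u)=\{I(u)>h\}$. Fix a smooth nondecreasing function $\phi$ equal to $0$ on $(-\infty,-1/2]$ and to $1$ on $[1/2,+\infty)$. We set
\[
\Phi_0(u)=\chi_{\Omega(u)},\qquad \Phi_\eta(u)=\phi\Big(\frac{I(u)-h}{\eta}\Big)\quad\text{for }\eta>0.
\]
The map $\Phi_0$ is called $\mathcal W$ in \cite{RS}.

\subsection{The design problem and its approximation}

An \emph{$L$-subgraph} is a set which, in suitable Cartesian coordinates, has the form $\{y_2<\varphi(y_1)\}$, where $\varphi:\R\to\R$ is $L$-Lipschitz. Let $\mathcal A=\mathcal A^{0,1}(r,L,R)$ be the class of open sets $D\subset B_R$ which, for every $x\in\partial D$, coincide in $B_r(x)$ with an $L$-subgraph. The class $\mathcal A^{1,\alpha}(r,L,R)$ is defined likewise, with $\|\varphi\|_{C^{1,\alpha}}\leq L$. The admissible masks form the set
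\[
\Ag=\{u\in A:\ \|u-\chi_D\|_{L^1}\leq\gamma\text{ for some }D\in\mathcal A\}.
\]

For $u\in A$ let $P(u)=|Du|(\R^2)$ if $u$ is a characteristic function in $BV(\R^2)$, and $P(u)=+\infty$ otherwise. Fix $1<p<+\infty$, with conjugate exponent $p'$, and a continuous $W:\R\to[0,+\infty)$ vanishing exactly at $0$ and $1$. With $c_p=(\int_0^1W^{1/p'})^{-1}$, let
\[
P_\varepsilon(u)=c_p\int_{B_R}\Big(\frac{W(u)}{p'\varepsilon}+\frac{\varepsilon^{p-1}}{p}|\nabla u|^p\Big)\quad\text{if }u\in W_0^{1,p}(B_R),
\]
and $P_\varepsilon(u)=+\infty$ otherwise. Patterns are compared in a larger disc $B_{\tilde R}$ through
\[
d_{st}(f,g)=\|f-g\|_{L^1(B_{\tilde R})}+\big||Df|(B_{\tilde R})-|Dg|(B_{\tilde R})\big|.
\]
Given a target $\Omega_0\in\mathcal A$, a weight $b>0$, and numbers $\eta(\varepsilon)>0$ tending to $0$ with $\varepsilon$, the functionals to be minimized over $\Ag$ are
\begin{align*}
F_0(u)&=d_{st}(\Phi_0(u),\chi_{\Omega_0})+bP(u),\\
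F_\varepsilon(u)&=d_{st}(\Phi_{\eta(\varepsilon)}(u),\chi_{\Omega_0})+bP_\varepsilon(u),\qquad\varepsilon>0.
\end{align*}

The following hypotheses are in force from now on. Given $L>0$, put
\[
\Lambda=\sqrt{1+L^2},\qquad\kappa=10^{-4}/\Lambda.
\]
We assume that $1/3\leq h\leq2/3$, $0<\rho\leq1$, $\tilde R\geq R+3$ and $r=\rho R_0$, and that
\begin{gather}
\|T-G\|_{W^{1,1}}\leq\kappa,\qquad\int_{|z|\geq R_0/2-1}(G+|\nabla G|)\leq\kappa,\label{H1}\\
0<\gamma\leq\kappa\rho^2,\qquad0<\sigma\leq s\sqrt\kappa/R.\label{H2}
\end{gather}
Any $R_0\geq20\Lambda$ is allowed, since the integral in \eqref{H1} is then at most $\Lambda^{-1}\int_{|z|\geq9}|z|^2G=83\rme^{-81/2}/\Lambda$. From \eqref{gauss} and $|1-J(x)|\leq\sigma^2|x|^2/(8s^2)$ we obtain
\begin{equation}\label{TJ}
\|T\|_{W^{1,1}}\leq3,\qquad|J-1|\leq\kappa\ \text{ on }B_{2R}.
\end{equation}

\begin{oss}
The hypotheses of \cite{RS} have the same form: $R_0$ is large and $\|T-G\|_{W^{1,1}}$ is small in terms of $L$ only, and $\gamma$ and $\sigma/s$ lie below thresholds whose existence is asserted. Our conditions also admit the particular $R_0$, $T$ and $\tilde R$ chosen there. In the notation of \cite[Proposition~3.7]{RS} and its proof, a straight boundary of slope $L$ shows that $\delta\leq1/(8\Lambda)$, $c_1\leq1/\Lambda$ and $c_2\leq4$. The requirement $\tilde h\leq1/24$ gives $\delta R_0\geq m_1\delta R_0>5/2$. Hence $R_0\geq20\Lambda$, $\tilde R=R+2m_1\delta R_0\geq R+5$, and
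\[
2\|T-G\|_{W^{1,1}}\leq a_1=\tfrac12c_1c_2\delta R_0\rme^{-2\delta^2R_0^2}\leq5\rme^{-25/2}/\Lambda<\kappa.
\]
\end{oss}

\section{Preliminary results}\label{prel}

\subsection{Phase-field approximation of the perimeter}

We need the theorem of Modica and Mortola \cite{MM,Mod} under the constraint $u\in\Ag$. We include the classical proof, for which see also \cite{Bra}. The modification in a small disc, which takes care of the constraint, comes from \cite[Theorem~5.2]{RS}.

\begin{lem}\label{MM}
Let $\varepsilon_n\to0^+$.
\begin{enumerate}
\item[\textnormal{(i)}] Any sequence $u_n\in A$ with $\sup_nP_{\varepsilon_n}(u_n)<+\infty$ is precompact in $L^1$. If $u_n\in A$ and $u_n\to u$ in $L^1$, then $P(u)\leq\liminf_nP_{\varepsilon_n}(u_n)$.
\item[\textnormal{(ii)}] For any $u\in\Ag$ there are $u_n\in\Ag$ such that $u_n\to u$ in $L^1$ and $\limsup_nP_{\varepsilon_n}(u_n)\leq P(u)$.
\end{enumerate}
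\end{lem}

\begin{proof}
(i) The function $\Psi(t)=c_p\int_0^tW^{1/p'}$ is a homeomorphism of $[0,1]$, and $\int_{\R^2}|\nabla\Psi(u_n)|\leq P_{\varepsilon_n}(u_n)$ by Young's inequality. If the energies are bounded, compactness in $BV$ gives a subsequence along which $\Psi(u_n)$, and hence $u_n$, converges almost everywhere and in $L^1$. The limit $u$ satisfies $\int W(u)=0$. Thus $u=\Psi(u)$ is a characteristic function, and the inequality follows from the lower semicontinuity of the total variation.

(ii) We may assume $P(u)<+\infty$. Choose $D\in\mathcal A$ with $\|u-\chi_D\|_{L^1}\leq\gamma$. By a diagonal argument, it suffices to treat the terms of a sequence in $\Ag$ which tends to $u$ and along which $\limsup P\leq P(u)$. We make two such reductions.

First, we may assume $\|u-\chi_D\|_{L^1}<\gamma$. Otherwise, take a common Lebesgue point $x\in B_R$ of $u$ and $\chi_D$ at which they differ, and give $u$ the constant value $\chi_D(x)$ on $B_t(x)$. As $t\to0^+$, this lowers $\|u-\chi_D\|_{L^1}$ by $\pi t^2+o(t^2)$ and raises $P(u)$ by at most $2\pi t$. Once the inequality is strict, every sequence in $A$ converging to $u$ eventually lies in $\Ag$.

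Second, we may assume $u=\chi_E$ with $E\Subset B_R$ open and smooth. Indeed, mollifying $u(\cdot/\lambda_j)$ with $\lambda_j\uparrow1$, we find $v_j\in A\cap C_0^\infty(B_R)$ such that $\int|\nabla v_j|\leq P(u)$ and $\|v_j-u\|_{L^1}\leq\theta_j^2$, where $\theta_j\to0^+$. The coarea formula and Sard's theorem give a regular value $t_j\in(\theta_j,1-\theta_j)$ such that $E_j=\{v_j>t_j\}$ has perimeter at most $P(u)/(1-2\theta_j)$. Moreover $\|\chi_{E_j}-u\|_{L^1}\leq\theta_j$ by Chebyshev's inequality.

Now let $q:[0,\ell_\varepsilon]\to[0,1]$ be the inverse of $t\mapsto\varepsilon\int_0^t(W+\varepsilon)^{-1/p}$, extended by $1$ to the right. Then $\ell_\varepsilon\leq\varepsilon^{1/p'}$ and $(\varepsilon q')^p=W(q)+\varepsilon$ on $(0,\ell_\varepsilon)$. With $d=\dist(\cdot,\R^2\setminus E)$, the functions $u_\varepsilon=q(d)\in A\cap W_0^{1,p}(B_R)$ tend to $\chi_E$ in $L^1$. By the coarea formula,
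\[
P_\varepsilon(u_\varepsilon)\leq c_p\int_0^{\ell_\varepsilon}\big(W(q(t))+\varepsilon\big)^{1/p'}q'(t)\,\mathcal H^1(\{d=t\})\rmd t.
\]
The right-hand side tends to $P(u)$, because the lengths of the parallel curves $\{d=t\}$ tend to $P(u)$ as $t\to0^+$, and $c_p\int_0^1(W+\varepsilon)^{1/p'}\to1$.
\end{proof}

\subsection{The class of admissible masks}

Compactness of uniformly Lipschitz domains goes back to Chenais \cite{Che}. We verify it for the class $\mathcal A$ by means of signed distance functions, in the manner of \cite{DZ}.

\begin{lem}\label{closed}
The set $\{\chi_D:D\in\mathcal A\}$ is compact in $L^1$. Consequently $\Ag$ is closed in $L^1$.
\end{lem}

\begin{proof}
Let $D_n\in\mathcal A$, which we may take nonempty. The functions $d_n=\dist(\cdot,D_n)-\dist(\cdot,\R^2\setminus D_n)$ are $1$-Lipschitz and $|d_n(0)|\leq R$. Along a subsequence they converge locally uniformly to a function $d$. Put $D=\{d<0\}\subset B_R$.

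If $d(x)=0$, there are $x_n\in\partial D_n$ tending to $x$. Along a further subsequence, the coordinate frames centered at $x_n$ converge, and the corresponding graph functions converge locally uniformly to an $L$-Lipschitz function $\varphi$. If $y\in B_r(x)$ is strictly below the graph of $\varphi$, a fixed disc about $y$ is eventually contained in $D_n$, so $d(y)<0$. Likewise $d>0$ above the graph, and by continuity $d=0$ on it. Hence $D\in\mathcal A$ and $\{d=0\}$ is a null set. Outside this set $\chi_{D_n}\to\chi_D$ pointwise.
\end{proof}

\subsection{Gaussian convolution of a Lipschitz subgraph}

\begin{lem}\label{graph}
Let $S=\{y_2<\varphi(y_1)\}$ be an $L$-subgraph and let $V=\chi_S*G$. If $1/10\leq V(x)\leq9/10$, then $-\partial_2V(x)\geq1/(100\Lambda)$.
\end{lem}

\begin{proof}
Let $d=\dist(x,\partial S)$ be attained at $(t_0,\varphi(t_0))$. The disc $B_d(x)$ lies on one side of $\partial S$, so $1/10\leq\min\{V(x),1-V(x)\}\leq\rme^{-d^2/2}$. Thus $d\leq d_0=\sqrt{2\log10}$, and $|x-(t,\varphi(t))|\leq d_0+\Lambda|t-t_0|$ for all $t$. Integrating $\partial_2G$ along vertical lines, we get
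\[
-\partial_2V(x)=\int_\R G\big(x-(t,\varphi(t))\big)\rmd t\geq\frac1{\pi\Lambda}\int_{d_0}^{+\infty}\rme^{-t^2/2}\rmd t.
\]
By the usual lower bound for the Gaussian tail, the last integral is at least $d_0(1+d_0^2)^{-1}\rme^{-d_0^2/2}>0.038>\pi/100$.
\end{proof}

\section{Dependence of the exposed pattern on the mask}\label{direct}

In this section $C$ denotes constants which depend on the fixed data, but not on the masks or on $\eta$. Since $K$ is a Schwartz function and $|J|\leq1$, we may differentiate \eqref{hopkins} under the integral sign. Thus $I(u)$ is smooth and
\begin{equation}\label{C2}
\|I(u)\|_{C^2(\R^2)}\leq C,\qquad\|I(u)-I(v)\|_{C^2(\R^2)}\leq C\|u-v\|_{L^1}\qquad\text{for }u,v\in A.
\end{equation}
By \eqref{gauss}, \eqref{H1} and \eqref{TJ} we also have, for $u\in A$,
\begin{equation}\label{decay}
I(u)(x)\leq(1+\kappa)(\rme^{-2}+\kappa)^2<1/4\qquad\text{if }|x|\geq R+2.
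\end{equation}
We begin by excluding critical points at levels near the threshold.

\begin{prop}\label{nondeg}
Let $u\in\Ag$ and $1/4\leq I(u)(x)\leq3/4$. Then, in suitable Cartesian coordinates,
\[
-\partial_2I(u)\geq c:=\frac1{200\Lambda\rho}\qquad\text{on }B_{\rho/100}(x).
\]
\end{prop}

\begin{proof}
Dividing all lengths by $\rho$ preserves \eqref{H1}--\eqref{TJ}, so we may assume $\rho=1$. Then $K=T$, $r=R_0$, and $\|u-\chi_D\|_{L^1}\leq\kappa$ for some $D\in\mathcal A$.

In $B_{R_0/2}(x)$ the set $D$ coincides with a set $S$ which is $\emptyset$, $\R^2$ or an $L$-subgraph. Indeed, if this disc contains a point $x_0\in\partial D$, then it is contained in $B_{R_0}(x_0)$. Let $V=\chi_S*G$, and use the submultiplicative norm $\|f\|=\sup_{B_1(x)}(|f|+|\nabla f|)$. By \eqref{gauss} and \eqref{H1}, each term on the right of
\[
u*T-V=u*(T-G)+(u-\chi_D)*G+(\chi_D-\chi_S)*G
\]
has norm at most $\kappa$. As $\|u*T\|\leq3$ and $\|V\|\leq3$, it follows that $\|(u*T)^2-V^2\|\leq18\kappa$. The difference $I(u)-(u*T)^2$ is given by \eqref{hopkins} with $J-1$ in place of $J$, so its norm is at most $9\kappa$ by \eqref{TJ}. Therefore
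\[
\|I(u)-V^2\|\leq27\kappa<0.003/\Lambda.
\]
In particular $0.49<V(x)<0.87$, and $S$ must be a subgraph. Since $|\nabla V|\leq3$, we have $0.4\leq V\leq0.9$ on $B_{1/100}(x)$. On this disc Lemma~\ref{graph} yields
\[
-\partial_2I(u)\geq-2V\partial_2V-0.003/\Lambda\geq(0.008-0.003)/\Lambda.\qedhere
\]
\end{proof}

The next theorem contains Theorem~4.2 of \cite{RS} (take $\eta=0$) and the uniform convergence in Proposition~5.1 of that paper (take $v=u$).

\begin{teo}\label{stab}
Under the hypotheses of Section~\textnormal{\ref{model}}, the following holds.
\begin{enumerate}
\item[\textnormal{(i)}] For any $u\in\Ag$, the set $\Omega(u)\Subset B_{\tilde R}$ is smooth and belongs to $\mathcal A^{1,\alpha}(r_1,L_1,\tilde R)$ for all $0<\alpha\leq1$. Here $r_1=10^{-6}\rho/\Lambda$, and $L_1$ depends only on $L$, $\rho$ and $\|D^2(T-G)\|_{L^1}$.
\item[\textnormal{(ii)}] For any $u,v\in\Ag$ and $0\leq\eta\leq1/6$,
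\begin{equation}\label{key}
d_{st}(\Phi_\eta(v),\Phi_0(u))\leq C\big(\eta+\|u-v\|_{L^1}\big).
\end{equation}
\end{enumerate}
\end{teo}

\begin{proof}
(i) By \eqref{decay} and Proposition~\ref{nondeg}, $\Omega(u)\subset B_{R+2}$ and $h$ is a regular value of $I(u)$. Hence $\Omega(u)$ is smooth, and it remains to track the constants. From \eqref{hopkins} and \eqref{TJ} we have $|\nabla I(u)|\leq10/\rho$, and $|D^2I(u)|$ is bounded in terms of $\rho$ and $\|D^2(T-G)\|_{L^1}$.

Center the coordinates of Proposition~\ref{nondeg} at $x\in\partial\Omega(u)$, and consider the rectangle $|y_1|\leq2r_1$, $|y_2|\leq\rho/200$. In it $-\partial_2I(u)\geq c$, and on its horizontal axis $|I(u)-h|\leq20r_1/\rho<c\rho/200$. So $I(u)$ crosses the level $h$ exactly once on each vertical segment, and in the rectangle $\Omega(u)$ is the subgraph of a function $\varphi$. By implicit differentiation, $\|\varphi\|_{C^2}$ is bounded in terms of the stated quantities. We extend $\varphi$ from $[-r_1,r_1]$ to $\R$ by means of a fixed cut-off function supported in $(-2r_1,2r_1)$.

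(ii) Fix a smooth map $N:\R^2\to\R^2$ such that $N(z)=z/|z|$ for $|z|\geq c$, and let $H(u)=-\operatorname{div}\big(N(\nabla I(u))\big)$. By \eqref{C2} and the chain rule,
\begin{equation}\label{H}
\|H(u)\|_{L^\infty}\leq C,\qquad\|H(u)-H(v)\|_{L^\infty}\leq C\|u-v\|_{L^1}.
\end{equation}
Let $f$ be smooth and nondecreasing, equal to $0$ on $(-\infty,1/4]$ and to $1$ on $[3/4,+\infty)$. By \eqref{decay}, $f(I(u))$ has compact support in $B_{\tilde R}$. By Proposition~\ref{nondeg}, $|\nabla I(u)|\geq c$ wherever $f'(I(u))\neq0$. Hence
\begin{equation}\label{parts}
\int f'(I(u))|\nabla I(u)|=\int\nabla\big(f(I(u))\big)\cdot N(\nabla I(u))=\int f(I(u))H(u).
\end{equation}

We draw two consequences. The first is that
\begin{equation}\label{tv}
|D\Phi_\eta(u)|(B_{\tilde R})=\int\Phi_\eta(u)H(u)\qquad\text{for }u\in\Ag,\ 0\leq\eta\leq1/6.
\end{equation}
For $\eta>0$ this is \eqref{parts} with $f(t)=\phi((t-h)/\eta)$. For $\eta=0$ it is the divergence theorem, since $N(\nabla I(u))$ is the inner unit normal on $\partial\Omega(u)$.

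The second is that
\begin{equation}\label{band}
\big|\{x\in B_{\tilde R}:|I(u)(x)-h|\leq\tau\}\big|\leq C\tau\qquad\text{for }\tau\geq0.
\end{equation}
It is enough to consider $0<\tau<1/12$. Then we can choose $f$ with $f'\geq1/(3\tau)$ on $[h-\tau,h+\tau]$. The left-hand side of \eqref{parts} is at least $c/(3\tau)$ times the measure in question, while the right-hand side is at most $C$.

Now take $\tau=\eta/2+\|I(u)-I(v)\|_{L^\infty}$. The functions $\Phi_\eta(v)$ and $\Phi_0(u)$ have values in $[0,1]$, vanish outside $B_{\tilde R}$, and agree wherever $|I(u)-h|>\tau$. So \eqref{band} and \eqref{C2} give
\[
\|\Phi_\eta(v)-\Phi_0(u)\|_{L^1}\leq C\big(\eta+\|u-v\|_{L^1}\big).
\]
By \eqref{tv} and \eqref{H}, their total variations differ by
\[
\Big|\int\Phi_\eta(v)H(v)-\int\Phi_0(u)H(u)\Big|\leq C\|\Phi_\eta(v)-\Phi_0(u)\|_{L^1}+C\|u-v\|_{L^1}.
\]
This proves \eqref{key}.
\end{proof}

\section{Convergence of the approximate problems}\label{inverse}

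We can now prove the main result of \cite{RS}, Theorem~5.5 there, together with the $\Gamma$-convergence stated in its Theorem~5.2.

\begin{teo}\label{final}
Under the hypotheses of Section~\textnormal{\ref{model}}, $F_\varepsilon$ $\Gamma$-converges to $F_0$ on $\Ag$, with respect to the $L^1$ distance, as $\varepsilon\to0^+$. Each $F_\varepsilon$, $\varepsilon\geq0$, attains a finite minimum on $\Ag$, and
\[
\lim_{\varepsilon\to0^+}\min_{\Ag}F_\varepsilon=\min_{\Ag}F_0.
\]
Moreover, let $\varepsilon_n\to0^+$ and let $u_n\in\Ag$ satisfy $\lim_nF_{\varepsilon_n}(u_n)=\lim_n\min_{\Ag}F_{\varepsilon_n}$. Then $\{u_n\}$ is precompact in $L^1$, and each of its limit points minimizes $F_0$ on $\Ag$.
\end{teo}

\begin{proof}
If $\varepsilon_n\to0^+$ and $u_n\to u$ in $\Ag$, then \eqref{key} and the triangle inequality give
\[
d_{st}(\Phi_{\eta(\varepsilon_n)}(u_n),\chi_{\Omega_0})\to d_{st}(\Phi_0(u),\chi_{\Omega_0}).
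\]
By Lemma~\ref{MM}, therefore, $F_0(u)\leq\liminf_nF_{\varepsilon_n}(u_n)$ for every such sequence, and for each $u\in\Ag$ there is one with $F_{\varepsilon_n}(u_n)\to F_0(u)$. This is the $\Gamma$-convergence.

Let $m_\varepsilon=\inf_{\Ag}F_\varepsilon$ for $\varepsilon\geq0$. These numbers are finite, since $\Ag$ contains $\chi_{\Omega_0}$ as well as functions in $C_0^\infty(B_R)$. For fixed $\varepsilon>0$ a minimizing sequence is bounded in $W_0^{1,p}(B_R)$. A subsequence converges weakly in that space and strongly in $L^1$, and its limit lies in $\Ag$ by Lemma~\ref{closed}. Under this convergence $P_\varepsilon$ is lower semicontinuous and, by \eqref{C2}, the first term of $F_\varepsilon$ is continuous. Hence $m_\varepsilon$ is attained.

Finally let $\varepsilon_n\to0^+$. The recovery sequences show that $\limsup_nm_{\varepsilon_n}\leq m_0$. Take any $u_n\in\Ag$ with $F_{\varepsilon_n}(u_n)-m_{\varepsilon_n}\to0$. Then $P_{\varepsilon_n}(u_n)$ is bounded for large $n$. By Lemmas~\ref{MM} and~\ref{closed}, every subsequence has a further subsequence $u_{n_j}$ converging to some $u\in\Ag$, and
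\[
m_0\leq F_0(u)\leq\liminf_jm_{\varepsilon_{n_j}}\leq\limsup_jm_{\varepsilon_{n_j}}\leq m_0.
\]
Thus $u$ minimizes $F_0$ and $m_{\varepsilon_n}\to m_0$, which proves the remaining assertions.
\end{proof}

\section{Discussion}

We have reduced the convergence theorem to a lower bound for $|\nabla I|$ near the threshold, one integration by parts, and standard variational arguments. The uniform charts of Theorem~\ref{stab}(i) are not needed for it; they are included to recover the whole of \cite[Theorem~4.2]{RS}. The proof of \eqref{key} uses only \eqref{C2}, \eqref{decay} and the gradient bound, so it applies to any optical model and class of masks with these properties. It does require two derivatives of the intensity. These are available for the band-limited kernels of \cite{RS}, but are not guaranteed by the $C^{1,\alpha}$ assumption of \cite{RSW}. We have not tried to optimize the numerical constants.

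\end{document}
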